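# Hurewicz tests for potential Wadge classes with bounded changes of topology.

Claude

*Autonomous unpublished manuscript*

**Résumé.** À tout problème de recouvrement d'ensembles analytiques d'un produit,  décrit par une grammaire dénombrable, on associe un contre-exemple explicite, minimum pour les produits d'applications continues. On en déduit des tests à la Hurewicz pour les classes de Wadge potentielles non auto-duales, quelles que soient les bornes imposées aux nouvelles topologies.

**Abstract.** We prove a general dichotomy: every covering problem for analytic subsets of a product which is described by a countable grammar has an explicit counterexample that is minimum for products of continuous maps. This gives a Hurewicz test for every non self-dual potential Wadge class, with arbitrary bounds on the Borel complexity of the new topologies. In particular, it solves at all levels the problem of separation by countable unions of Borel rectangles of prescribed classes. When the bounds are countable, the test is carried by the graph of a partial injection.

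&nbsp;

We consider the problem, studied by Lecomte in [L1] and [L2], of recognizing the subsets of a product which cannot be simplified by refining the topologies of the factors. Our references are [K] for the classical theory and [Mo] for the effective theory. Polish spaces are nonempty, and $\mathbf\Sigma^0_{\omega_1}$ is the class of Borel sets. A Wadge class consists of the continuous preimages, in zero-dimensional Polish spaces, of one Borel subset of $\omega^\omega$. A set *separates* $B_0$ from $B_1$ if it contains $B_0$ and misses $B_1$.

**Definitions.** *(a) Let $\Gamma$ be a Wadge class and $1\le\xi,\eta\le\omega_1$. A subset of $X_0\times X_1$ is in $\mathrm{pot}_{\xi,\eta}(\Gamma)$ if it is in $\Gamma$ for the product of two finer zero-dimensional Polish topologies $\tau_0\subseteq\mathbf\Sigma^0_\xi(X_0)$ and $\tau_1\subseteq\mathbf\Sigma^0_\eta(X_1)$. A factor whose bound is $1$ is assumed to be zero-dimensional.*

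*(b) Let $\mathcal K$ be a class of subsets of products $\prod_{i<d}X_i$ of Polish spaces. A **test** for $\mathcal K$ consists of zero-dimensional Polish spaces $\mathbb X_i$ and disjoint Borel sets $\mathbb B_0,\mathbb B_1\subseteq\prod_i\mathbb X_i$ such that, for all disjoint analytic $B_0,B_1\subseteq\prod_iX_i$, exactly one of the following holds:*

- *some set in $\mathcal K$ separates $B_0$ from $B_1$;*
- *there are continuous $f_i:\mathbb X_i\to X_i$ whose product maps $\mathbb B_0$ into $B_0$ and $\mathbb B_1$ into $B_1$.*

The usual class $\mathrm{pot}(\Gamma)$, an invariant of Borel reducibility, is $\mathrm{pot}_{\omega_1,\omega_1}(\Gamma)$. The bounds measure the complexity of the reduction: a binary relation is in $\mathrm{pot}_{\xi,\xi}(\Gamma)$ exactly when a $\mathbf\Sigma^0_\xi$-measurable map reduces it to a relation in $\Gamma$.

The two extreme cases are known. The case $\xi=\eta=1$ is due to Louveau and Saint Raymond [LSR]. For $\xi=\eta=\omega_1$, Lecomte treated sets with countable sections in [L2], and obtained tests for all Borel Wadge classes in [L3]. These theorems also provide compact test spaces, which we do not claim here.

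Much less was known in between, even for $\Gamma=\mathbf\Sigma^0_1$. In that case one gets the class $(\mathbf\Sigma^0_\xi\times\mathbf\Sigma^0_\eta)_\sigma$ of countable unions of rectangles. Tests were found for $\xi=\eta\le2$ by Lecomte and Zelený [LZ], and for $\xi=1$ by Lecomte [L4]. Separation by such unions appears among the open questions of [GLTZ]. Some classes of single rectangles are treated in [Z] and [L4].

We show that **$\mathrm{pot}_{\xi,\eta}(\Gamma)$ has a test for every non self-dual Wadge class $\Gamma$ and all $\xi,\eta$**. The result extends to countable products, where one may also refine the topologies of overlapping subproducts (Theorem 2.3). All of this comes from one dichotomy, Theorem 1.2. It applies to classes generated by countable unions, finite intersections and complements, with restrictions on the coordinates used at each step.

The proof draws on several earlier ideas. The operators $\mathrm{cl}_t$ below are modelled on the topologies of Louveau [Lo]. Lemma 1.7(c) is analogous to the extension property of Ash's systems [A]. Our plays resemble the debates with backtracking of Coquand [C]. Lemma 1.4 is in the spirit of Mátrai's category argument [M] and of the untagging lemmas of [GLTZ]. The main new device is to put on one set of plays a different forest structure for each coordinate.

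## 1 A general dichotomy in products.

Fix $1\le d\le\omega$, and let $X=\prod_{i<d}X_i$ be a product of Polish spaces. For finite $F\subseteq d$, an *$F$-box* is a set $\{x\in X:\forall i\in F\ \ x_i\in O_i\}$ with each $O_i$ open. Countable unions and countable covers may be empty.

**Definitions 1.1.** *(a) A **grammar** consists of a countable set $T$ of types and a set of rules $(t,F,G)$, where $t\in T$, and $F\subseteq d$ and $G\subseteq T$ are finite. We call $t$ the type of the rule. The classes $\Lambda_t=\Lambda_t(X)$, for $t\in T$, are the least classes which are closed under countable unions and satisfy*
$$O\setminus\bigcup_{u\in G}C_u\in\Lambda_t$$
*whenever $(t,F,G)$ is a rule, $O$ is an $F$-box, and $C_u\in\Lambda_u$ for $u\in G$.*

*(b) A **pattern** consists of a countable set $V$, an initial vertex $v_0\in V$, and a set of arrows $(v,t,w)\in V\times T\times V$. Let $\vec A=(A_v)_{v\in V}$ be a family of subsets of $X$. The classes $\mathcal I_v=\mathcal I_v(\vec A)$ are the least classes of subsets of $X$ with the following closure property:*

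> *$Z\in\mathcal I_v$ whenever $Z\cap A_v$ is covered by countably many sets, each belonging to $\Lambda_t\cap\mathcal I_w$ for some arrow $(v,t,w)$.*

*The family $\vec A$ is **small** if $X\in\mathcal I_{v_0}$.*

Neither the grammar nor the pattern has to be well-founded. The members of $\Lambda_t$ are Borel. Each $\mathcal I_v$ is closed under subsets and countable unions, and it grows when the sets of $\vec A$ shrink.

The basic pattern has vertices $v_0=0$ and $1$, and a single arrow $(0,t,1)$. Then $\mathcal I_1$ consists of the sets missing $A_1$. So $(A_0,A_1)$ is small exactly when a set in $\Lambda_t$ separates $A_0$ from $A_1$.

**Theorem 1.2.** *For every grammar and every pattern, there are zero-dimensional Polish spaces $\mathbb X_i$ and analytic sets $\mathbb A_v\subseteq\mathbb X:=\prod_i\mathbb X_i$ with the following property. For all Polish spaces $X_i$ and all analytic sets $A_v\subseteq\prod_iX_i$, exactly one of the following holds:*

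*(a) the family $\vec A$ is small;*

*(b) there are continuous maps $f_i:\mathbb X_i\to X_i$ such that $(\prod_if_i)[\mathbb A_v]\subseteq A_v$ for all $v\in V$.*

We first construct $\mathbb X_i$ and $\mathbb A_v$. For rules $\rho=(t,F,G)$ and $\rho'$, write $\rho\to\rho'$ if the type of $\rho'$ is in $G$. The *support* $\operatorname{supp}\rho$ is the union of the sets $F'$ over all rules $(t',F',G')$ reachable from $\rho$ in zero or more steps. Thus $\rho\to\rho'$ implies $\operatorname{supp}\rho'\subseteq\operatorname{supp}\rho$.

A *play* is a finite sequence of moves, defined by induction on its length. Each play $p$ has a label $v(p)\in V$. It may also have a *rule*, and it may have a *father*, which is a proper initial segment of $p$. We write $q\sqsubseteq p$ if $q$ is obtained from $p$ by taking the father zero or more times. We write $p^-$ for $p$ without its last move.

The empty play has label $v_0$, no rule and no father. A play $p$ has the following one-step extensions $r$.

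- **Waiting.** There is one such $r$. It has label $v(p)$, father $p$, and no rule.
- **Jumping.** There is one such $r$ for each arrow $(v(p),t,w)$ and each rule $\rho$ of type $t$. It has label $w$, rule $\rho$, and no father.
- **Returning.** There is one such $r$ for each $j\sqsubseteq p$ having a rule $\rho'$, and each rule $\rho$ with $\rho'\to\rho$. It has father $j^-$, label $v(j^-)$, and rule $\rho$. We say that $r$ *answers* $j$.

Let $i<d$. If $r$ has a rule whose support contains $i$, the *$i$-father* of $r$ is $r^-$. Otherwise it is the father of $r$, if there is one. Define $\sqsubseteq_i$ from $i$-fathers as $\sqsubseteq$ was defined from fathers.

**Lemma 1.3.** *If $q\sqsubseteq r$, then $q\sqsubseteq_i r$ for all $i<d$.*

**Proof.** We argue by induction on $|r|$. We may assume that $q$ is the father of $r$ but not its $i$-father. Then $r$ answers some $j\sqsubseteq r^-$ with $j^-=q$. Moreover $i$ is in the support of the rule of $r$, hence in that of the rule of $j$. So $q$ is the $i$-father of $j$, and $r^-$ is the $i$-father of $r$. Finally, $j\sqsubseteq_i r^-$ by the induction hypothesis. $\square$

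A *branch* is an infinite sequence $(p_n)$ of plays such that $p_0$ has no father and $p_n$ is the father of $p_{n+1}$. We define *$i$-branches* similarly. Let $W$ be the space of branches and $\mathbb X_i$ the space of $i$-branches. They are closed subspaces of $P^\omega$, where $P$ is the countable discrete set of plays.

Let $[p]$ and $[p]_i$ be the sets of branches and $i$-branches through $p$. These clopen sets form bases, and they are nonempty because one can always wait. By Lemma 1.3, each $b\in W$ is a subsequence of a unique $i$-branch $\pi_i(b)$. The sets $[p]_i$, for $p$ on $b$, form a neighbourhood basis at $\pi_i(b)$, and $\pi_i$ maps $[p]$ into $[p]_i$. Hence $\pi=(\pi_i)_{i<d}:W\to\mathbb X$ is continuous.

Labels are constant along a branch. Let $W_v$ be the clopen set of branches with label $v$, and put
$$\mathbb A_v:=\pi[W_v].$$

For example, take $d=1$, the rules $(1,\{0\},\emptyset)$ and $(2,\emptyset,\{1\})$, and the basic pattern for the type $2$. Here $\Lambda_2=\mathbf\Sigma^0_2$. A play with label $0$ can wait or jump, and a play with label $1$ can wait or return. Reading the labels identifies $\mathbb X_0$ with $2^\omega$, $\mathbb A_1$ with the set of sequences eventually equal to $1$, and $\mathbb A_0$ with its complement. This is Hurewicz's example.

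For $C\subseteq\mathbb X$, write $C^*=\pi^{-1}(C)$.

**Lemma 1.4.** *Let $C\in\Lambda_t(\mathbb X)$, and assume that $C^*$ is nonmeager in $[p]$. Then there are $q\sqsupseteq p$ and a rule $\rho$ of type $t$ such that $C^*$ is comeager in $[r]$ for every play $r$ which has rule $\rho$ and satisfies $r^-=q$.*

**Proof.** We use induction on the generation of $C$, for all $t$ and $p$ at once. The property passes to countable unions.

Let $C=O\setminus\bigcup_{u\in G}C_u$, where $\rho=(t,F,G)$ is a rule, $O$ is an $F$-box with sides $O_i$, and the $C_u$ have the property. Choose $p'\sqsupseteq p$ such that $C^*$ is comeager in $[p']$, and choose $b\in[p']\cap C^*$. Take $q\sqsupseteq p'$ on $b$ such that $[q]_i\subseteq O_i$ for all $i\in F$.

Let $r$ have rule $\rho$, with $r^-=q$. For $i\in F$ the $i$-father of $r$ is $q$, so $[r]\subseteq O^*$. It remains to see that each $C_u^*$ is meager in $[r]$.

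Suppose not, and let $q'\sqsupseteq r$ and $\rho'$, of type $u$, be given by the induction hypothesis. As $\rho\to\rho'$, the play $q'$ has a one-step extension $r'$ which has rule $\rho'$ and answers $r$. So $C_u^*$ is comeager in $[r']$. But the father of $r'$ is $q$, so $C^*$ is also comeager in $[r']$. This is impossible, since $C\cap C_u=\emptyset$. $\square$

**Corollary 1.5.** *The family $(\mathbb A_v)$ is not small, and the alternatives of Theorem 1.2 exclude each other.*

**Proof.** Let $\mathcal M_v$ consist of the sets $Z\subseteq\mathbb X$ such that $Z^*\cap W_v$ is meager. Let $(v,t,w)$ be an arrow and $C\in\Lambda_t\setminus\mathcal M_v$. Lemma 1.4 gives a play $q$ with label $v$ and a rule $\rho$ of type $t$. The jump from $q$ associated with this arrow and this rule shows that $C\notin\mathcal M_w$.

Thus $\Lambda_t\cap\mathcal M_w\subseteq\mathcal M_v$, and the $\mathcal M_v$ have the closure property of 1.1(b). Hence $\mathcal I_v(\vec{\mathbb A})\subseteq\mathcal M_v$. As $W_{v_0}$ is nonempty and open, $\vec{\mathbb A}$ is not small.

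Let $f=\prod_if_i$ be as in (b). By induction, $f^{-1}$ sends $\Lambda_t(X)$ into $\Lambda_t(\mathbb X)$, and then $\mathcal I_v(\vec A)$ into $\mathcal I_v(\vec{\mathbb A})$. So (a) fails. $\square$

Now fix analytic sets $A_v\subseteq X$, and closed sets $H_v\subseteq X\times\omega^\omega$ projecting onto them. Give $X_i$ a complete metric $\delta_i\le2^{-i}$, and give $X$ the metric $\sup_i\delta_i$.

We relativize the effective notions to a real, omitted from the notation, for which the grammar and the pattern are recursive, the spaces are uniformly recursively presented, and the $H_v$ are uniformly $\Pi^0_1$. A box is *basic* if its sides are basic open balls. Note that $X_i$ itself is such a ball.

We use two kinds of well-founded trees on $\omega$, labelled at every node except the root.

In a **$t$-code**, each node $s\neq\emptyset$ carries a rule $(t_s,F_s,G_s)$ and a basic $F_s$-box $O_s$. We require $t_s=t$ if $|s|=1$, and $t_{s^\frown n}\in G_s$. Define $D_s=O_s\setminus\bigcup_nD_{s^\frown n}$ by recursion on the tree. The code *represents* $\bigcup_nD_{(n)}$. By induction, grouping the successors of $s$ by type, we get $D_s\in\Lambda_{t_s}$. So the represented set is in $\Lambda_t$.

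In a **$v$-certificate**, each node $s\ne\emptyset$ carries an arrow $(v_s,t_s,w_s)$ and a $t_s$-code of a set $C_s$. We require $v_s=v$ if $|s|=1$, $v_{s^\frown n}=w_s$, and
$$C_s\cap A_{w_s}\subseteq\bigcup_nC_{s^\frown n}.$$
The certificate *represents* $\bigcup_nC_{(n)}$. By induction, $C_s\in\Lambda_{t_s}\cap\mathcal I_{w_s}$. So $\vec A$ is small as soon as some $v_0$-certificate represents a superset of $A_{v_0}$.

As for ordinary Borel codes, the set of $t$-codes is $\Pi^1_1$. On this set, membership in the represented set is given both by a $\Sigma^1_1$ and by a $\Pi^1_1$ relation. Since the $A_w$ are uniformly $\Sigma^1_1$, the same holds for certificates.

Let $\mathcal L_t$ be the family of sets represented by a $\Delta^1_1$ $t$-code, and $\mathcal C_v$ the family of sets represented by a $\Delta^1_1$ $v$-certificate. All these sets are $\Delta^1_1$.

**Lemma 1.6.** *Let $\mathcal F$ be $\mathcal L_t$ or $\mathcal C_v$, let $S\subseteq X$ be $\Sigma^1_1$, and let $U$ be the union of the members of $\mathcal F$ missing $S$. Then $U$ is $\Pi^1_1$, and every $\Sigma^1_1$ set $K\subseteq U$ is contained in a single member of $\mathcal F$ missing $S$.*

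**Proof.** Use the $\Pi^1_1$ parametrization of the $\Delta^1_1$ reals by integers [Mo, 4D.2]. Let $E$ be the set of indices of those trees of the relevant kind which represent a set missing $S$. Then $E$ is $\Pi^1_1$. So is the relation "$n\in E$ and $x$ belongs to the set with index $n$", and hence so is $U$.

Uniformize this relation by a function $h:U\to E$ with $\Pi^1_1$ graph. The set
$$h[K]=\{n:\exists x\in K\ \ \forall m\ne n\ \ (x,m)\notin\mathrm{Gr}(h)\}$$
is $\Sigma^1_1$. By separation, there is a $\Delta^1_1$ set $E'$ with $h[K]\subseteq E'\subseteq E$. Join at their roots the trees with indices in $E'$. The resulting $\Delta^1_1$ tree represents the required set. $\square$

For $S\in\Sigma^1_1$, the following sets are therefore $\Sigma^1_1$:
$$\mathrm{cl}_t(S):=X\setminus\bigcup\{C\in\mathcal L_t:C\cap S=\emptyset\},\qquad N_v:=A_v\setminus\bigcup\mathcal C_v.$$

**Lemma 1.7.** *(a) If $N_{v_0}=\emptyset$, then $\vec A$ is small.*

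*(b) If $(v,t,w)$ is an arrow, then $N_v\subseteq\mathrm{cl}_t(N_w)$.*

*(c) Let $\rho=(t,F,G)$ be a rule and $\varepsilon>0$. Let $S,S'$ be $\Sigma^1_1$, with $\emptyset\ne S\subseteq\mathrm{cl}_t(S')$ and $\operatorname{diam}S\le\varepsilon$. Then there is a nonempty $\Sigma^1_1$ set*
$$S''\subseteq S'\cap\bigcap_{u\in G}\mathrm{cl}_u(S)$$
*such that $\delta_i(x_i,y_i)\le2\varepsilon$ for all $x\in S$, $y\in S''$ and $i\in\operatorname{supp}\rho$.*

**Proof.** (a) By Lemma 1.6 with $S=\emptyset$, the set $A_{v_0}$ is contained in a member of $\mathcal C_{v_0}$.

(b) Let $C\in\mathcal L_t$ miss $N_w$. By Lemma 1.6, some $\Delta^1_1$ $w$-certificate represents a superset of $C\cap A_w$. Label its root with $(v,t,w)$ and a $\Delta^1_1$ code of $C$, and add a new root. This shows that $C\in\mathcal C_v$, so $C$ misses $N_v$.

(c) Choose $a\in S$ and a basic $F$-box $O\ni a$ whose sides have diameter at most $\varepsilon$. Put
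$$S''=S'\cap O\cap\bigcap_{u\in G}\mathrm{cl}_u(S).$$
Suppose that $S''$ is empty. For each $u\in G$ in turn, apply Lemma 1.6 to the intersection of the other terms. This replaces $\mathrm{cl}_u(S)$ by $X\setminus C_u$, where $C_u\in\mathcal L_u$ misses $S$, and keeps the intersection empty. At the end, $O\setminus\bigcup_uC_u$ is in $\mathcal L_t$, contains $a$ and misses $S'$. This contradicts $a\in\mathrm{cl}_t(S')$.

The distance estimate is clear for $i\in F$. For the other coordinates, we claim that if $\rho'=(u,F',G')$ is a rule and $i\in\operatorname{supp}\rho'$, then the basic $\{i\}$-boxes have uniformly recursive $u$-codes. This is clear if $i\in F'$. Otherwise, use induction on the length of a path witnessing $i\in\operatorname{supp}\rho'$. It gives $u'\in G'$ such that the basic $\{i\}$-boxes, and hence their recursive unions, have uniformly recursive $u'$-codes. The rule $\rho'$ gives $u$-codes for the complements of these unions. The claim follows, since an open ball is a recursive union of closed balls.

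Now let $i\in\operatorname{supp}\rho\setminus F$. By the claim, there is $u\in G$ such that all basic $\{i\}$-boxes are in $\mathcal L_u$. If $y\in S''$, then $y\in\mathrm{cl}_u(S)$, so $y_i$ is in the closure of $\{x_i:x\in S\}$. This gives the estimate. $\square$

**Proof of Theorem 1.2.** By Corollary 1.5 and Lemma 1.7(a), it is enough to obtain (b) when $N_{v_0}\ne\emptyset$. We assign to each play $r$ a nonempty $\Sigma^1_1$ set $S_r\subseteq N_{v(r)}$ and a sequence $\sigma_r\in\omega^{|r|}$, with the following properties.

1. $\operatorname{diam}S_r\le2^{-|r|}$, and for each $x\in S_r$ there is $\beta\supseteq\sigma_r$ with $(x,\beta)\in H_{v(r)}$.
2. If $q$ is the father of $r$, then $S_r\subseteq S_q$ and $\sigma_q\subseteq\sigma_r$.
3. If $r$ has rule $\rho=(t,F,G)$ and $p=r^-$, then $S_r\subseteq\mathrm{cl}_u(S_p)$ for $u\in G$, and $\delta_i(x_i,y_i)\le2^{1-|p|}$ for $x\in S_p$, $y\in S_r$ and $i\in\operatorname{supp}\rho$.

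We proceed by induction on $|r|$, and first choose a nonempty $\Sigma^1_1$ set $S''$. If $r$ is empty, take $S''=N_{v_0}$. Otherwise let $p=r^-$.

- If $r$ waits, take $S''=S_p$.
- If $r$ jumps along $(v(p),t,w)$, then $S_p\subseteq\mathrm{cl}_t(N_w)$ by Lemma 1.7(b). Apply Lemma 1.7(c) to the rule of $r$, with $S=S_p$, $S'=N_w$ and $\varepsilon=2^{-|p|}$.
- If $r$ answers $j$ with a rule of type $t$, then $S_p\subseteq S_j\subseteq\mathrm{cl}_t(S_{j^-})$ by (2) and (3). Apply Lemma 1.7(c) in the same way, with $S'=S_{j^-}$.

Next choose $(a,\beta)\in H_{v(r)}$ with $a\in S''$. If $r$ has a father $q$, then $S''\subseteq S_q$, and we take $\beta\supseteq\sigma_q$. Put $\sigma_r=\beta{\restriction}|r|$. Fix a basic neighbourhood of $a$ of diameter at most $2^{-|r|}$. Let $S_r$ be the set of points of $S''$ which lie in this neighbourhood and have a witness in $H_{v(r)}$ extending $\sigma_r$. Then (1)–(3) hold.

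Choose $x^p\in S_p$ for every play $p$. If $q$ is the $i$-father of $r$, then (1)–(3) give
$$\delta_i(x^q_i,x^r_i)\le2^{1-|q|}.$$
Lengths increase strictly along an $i$-branch $(p_n)$, so we may define
$$f_i\big((p_n)\big):=\lim_nx_i^{p_n}.$$
On $[p]_i$, the values of $f_i$ are within $2^{2-|p|}$ of $x^p_i$. Hence $f_i$ is continuous.

Let $b=(p_n)\in W_v$. Since $b$ is a subsequence of each $\pi_i(b)$, the points $x^{p_n}$ converge to $x:=(\prod_if_i)(\pi(b))$. Choose $\beta_n\supseteq\sigma_{p_n}$ with $(x^{p_n},\beta_n)\in H_v$. By (2), the $\beta_n$ converge. As $H_v$ is closed, $x\in A_v$. $\square$

The proof also gives an analogue of Louveau's effective separation theorem. If $\vec A$ is small, then $N_{v_0}$ must be empty, so smallness is witnessed by a $\Delta^1_1$ certificate.

The next result controls the sections of the sets $\mathbb A_v$.

**Proposition 1.8.** *Let $\emptyset\ne J\subseteq d$. Assume that there is no infinite path $\rho_0\to\rho_1\to\cdots$ of rules whose supports all contain $J$. Then $(\pi_i)_{i\in J}$ is injective. Consequently, the $\mathbb A_v$ are pairwise disjoint Borel sets, and the projection to $\prod_{i\in J}\mathbb X_i$ is injective on their union.*

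**Proof.** Call a play *full* if it has a rule whose support contains $J$. For $q\sqsubseteq r$, put
$$L(q,r)=\{s\ne q:\ q\sqsubseteq_is\sqsubseteq_ir\text{ for all }i\in J\}.$$
We claim that the full plays of $L(q,r)$ can be partitioned into pairs $(j,k)$, with $k$ answering $j$, so that for $s\in L(q,r)$,
$$s\sqsubseteq r\iff\text{no pair }(j,k)\text{ satisfies }|j|\le|s|<|k|.$$

We use induction on $|r|-|q|$, the case $q=r$ being trivial. If some $q'$ lies strictly between $q$ and $r$ for $\sqsubseteq$, then $L(q,r)$ is the disjoint union of $L(q,q')$ and $L(q',r)$ by Lemma 1.3. We then take the union of the two partitions.

So let $q$ be the father of $r$. If $r$ is not full, then $q$ is its $i$-father for some $i\in J$. Hence $L(q,r)=\{r\}$, and no pair is needed. If $r$ is full, it answers a full play $j$ with $j^-=q$, and
$$L(q,r)=\{j\}\cup L(j,r^-)\cup\{r\}.$$
We add $(j,r)$ to the partition for $L(j,r^-)$. This proves the claim.

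Now let $b=(p_n)\in W$, and let $L$ be the set of plays lying on $\pi_i(b)$ for all $i\in J$. Applying the claim to each $(p_n,p_{n+1})$ gives a pairing $M$ of the full plays of $L$ longer than $p_0$. A play $s\in L$ longer than $p_0$ lies on $b$ exactly when no $(j,k)\in M$ satisfies $|j|\le|s|<|k|$.

Suppose that $\pi_i(b')=\pi_i(b)$ for all $i\in J$. Then $b'$ gives the same set $L$ and a pairing $M'$. Both $M$ and $M'$ are matchings in the graph which joins each full returning play to the play it answers. In this graph every play has at most one shorter neighbour, so there is no cycle. An infinite simple path would eventually go from each play to one answering it, which our hypothesis forbids.

The nontrivial components of $M\triangle M'$ are thus finite paths. Their endpoints are covered by only one of the two matchings, and there are finitely many such plays. So $M\triangle M'$ is finite. It follows that $b$ and $b'$ contain the same sufficiently long plays, and $b=b'$.

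The last assertion follows from the Luzin–Souslin theorem. $\square$

## 2 Applications to potential classes and to rectangles.

We begin by translating Wadge classes into patterns. For $1\le\gamma<\omega_1$, let $S_\gamma(\Gamma,\Gamma')$ be the class of sets
$$\bigcup_n(D_n\cap C_n)\ \cup\ \Big(D\setminus\bigcup_nC_n\Big),$$
where $D_n\in\Gamma$, $D\in\Gamma'$, and the $C_n$ are pairwise disjoint $\mathbf\Sigma^0_\gamma$ sets. We use the following description, due to Louveau and Saint Raymond [LSR] (see also [L3]).

**Theorem 2.1.** *Every non self-dual Wadge class is obtained from $\{\emptyset\}$ by a well-founded iteration of two operations:*

- *passing to the dual class;*
- *forming $S_\gamma(\bigcup_{m\ge1}\Gamma_m,\Gamma_0)$, where the constructions of the $\Gamma_m$ involve no $S_{\gamma'}$ with $\gamma'<\gamma$.*

Definition 1.1(b) makes sense for arbitrary classes $\Lambda_t$. In the next lemma, the types are nonzero countable ordinals and $\Lambda_\gamma=\mathbf\Sigma^0_\gamma$.

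**Lemma 2.2.** *For every non self-dual Wadge class $\Gamma$, there are a pattern and a map $c:V\to2$ with the following property. If $B_0,B_1$ are subsets of a zero-dimensional Polish space, then a set in $\Gamma$ separates $B_0$ from $B_1$ if and only if $\vec A=(B_{c(v)})_{v\in V}$ is small.*

**Proof.** We follow the construction in Theorem 2.1. The types of the arrows will be ordinals occurring in that construction. For $\{\emptyset\}$, take one vertex, no arrow, and $c(v_0)=0$. For a dual class, replace $c$ by $1-c$.

Let $\Gamma=S_\gamma(\bigcup_{m\ge1}\Gamma_m,\Gamma_0)$. Let $\mathcal P_m$ be the pattern for $\Gamma_m$, with vertex set $V_m$ and initial vertex $a_m$. Form the disjoint union of these patterns and of their maps $c$. Add the arrows $(v,\gamma,a_m)$ for $v\in V_0$ and $m\ge1$, and take $a_0$ as initial vertex. Call the result $\mathcal P$.

Let $m\ge1$. No arrow leaves $V_m$, so for $v\in V_m$ the class $\mathcal I_v$ is the same for $\mathcal P$ and $\mathcal P_m$. For such $v$ and for $C\in\mathbf\Sigma^0_\gamma$, we have
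$$Z\in\mathcal I_v(\vec A\cap C)\iff Z\cap C\in\mathcal I_v(\vec A),$$
where $\vec A\cap C=(A_w\cap C)_w$. The implication from right to left follows from monotonicity. The other follows by induction on the generation of $\mathcal I_v(\vec A\cap C)$, by intersecting the covering sets with $C$. This preserves their classes, because the arrows of $\mathcal P_m$ have types at least $\gamma$.

Call $C\in\mathbf\Sigma^0_\gamma$ *good* if $C\in\mathcal I_{a_m}(\vec A)$ for some $m\ge1$. By the equivalence above and the induction hypothesis, $C$ is good exactly when a set in $\bigcup_{m\ge1}\Gamma_m$ separates $B_0\cap C$ from $B_1\cap C$.

For $v\in V_0$, we have
$$\mathcal I_v^{\mathcal P}(\vec A)=\bigcup_U\ \mathcal I_v^{\mathcal P_0}(\vec A\setminus U),$$
where $U$ ranges over the countable unions of good sets. Indeed, the classes on the right have the closure property defining those on the left, since countably many sets $U$ can be merged into one. Conversely, for each $U$, the classes on the left have the closure property defining $\mathcal I_v^{\mathcal P_0}(\vec A\setminus U)$, since good sets may be added to any cover.

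Thus $\vec A$ is small exactly when there are good sets $C_n$ such that a set in $\Gamma_0$ separates $B_0\setminus\bigcup_nC_n$ from $B_1\setminus\bigcup_nC_n$. By the generalized reduction property [K, 22.16], the $C_n$ may be taken pairwise disjoint. The condition then says that a set in $\Gamma$ separates $B_0$ from $B_1$. $\square$

We now specify the allowed changes of topology. Let $\mathcal S$ be a countable family of nonempty subsets of $d$ which covers $d$. For $S\in\mathcal S$, fix $1\le\xi_S\le\omega_1$ and put $X_S=\prod_{i\in S}X_i$.

A topology on $X$ is *admissible* if it is generated by the projections $X\to(X_S,\tau_S)$, where each $\tau_S\subseteq\mathbf\Sigma^0_{\xi_S}(X_S)$ is a finer zero-dimensional Polish topology. When using this notion, we assume $X_S$ zero-dimensional if $\xi_S=1$. An admissible topology is zero-dimensional and Polish, since it identifies $X$ with a closed subspace of $\prod_S(X_S,\tau_S)$.

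Any countable family of $\mathbf\Sigma^0_{\xi_S}$ subsets of $X_S$ is contained in such a topology $\tau_S$. This follows by iterating Kuratowski's theorem $\omega$ times [K, 22.18 and 13.3]. In particular, countably many admissible topologies have a common admissible refinement.

**Theorem 2.3.** *Let $\Gamma$ be a non self-dual Wadge class. If $d\in\mathcal S$, assume that $\xi_d<\omega_1$. Then the class of sets which are in $\Gamma$ for some admissible topology has a test $(\mathbb B_0,\mathbb B_1)$.*

*Moreover, if a nonempty set $J\subseteq d$ is contained in no $S\in\mathcal S$ with $\xi_S=\omega_1$, then the projection to $\prod_{i\in J}\mathbb X_i$ is injective on $\mathbb B_0\cup\mathbb B_1$.*

**Proof.** Take the pattern and the map $c$ of Lemma 2.2, and let $1\le\gamma_0<\omega_1$ bound the types of the arrows. Our grammar has the following types:

- $[S,\alpha]$ for $1\le\alpha\le\xi_S$, if $\xi_S<\omega_1$;
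- $[S,\omega_1]$, if $\xi_S=\omega_1$;
- $\langle\gamma\rangle$ for $1\le\gamma\le\gamma_0$.

Its rules $(t,F,G)$ are listed below, $F$ and $G$ always being finite.

| $t$ | $F$ | $G$ |
|---|---|---|
| $[S,1]$ | any subset of $S$ | $\emptyset$ |
| $[S,\alpha]$, $1<\alpha<\omega_1$ | $\emptyset$ | $\{[S,\beta]\}$, $1\le\beta<\alpha$ |
| $[S,\omega_1]$ | any subset of $S$ | $\{[S,\omega_1]\}$ |
| $\langle1\rangle$ | any subset of $d$ | any set of types $[S,\alpha]$ with $\alpha<\xi_S$ or $\alpha=\omega_1$ |
| $\langle\gamma\rangle$, $\gamma>1$ | $\emptyset$ | $\{\langle\beta\rangle\}$, $1\le\beta<\gamma$ |

In any product of Polish spaces, $\Lambda_{[S,\alpha]}$ consists of the cylinders over the $\mathbf\Sigma^0_\alpha$ subsets of $X_S$. Hence $\Lambda_{\langle1\rangle}$ consists of the countable unions of finite intersections of cylinders over $\mathbf\Sigma^0_{\xi_S}$ subsets of the spaces $X_S$.

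By the remarks preceding the theorem and induction on $\gamma$,
$$\Lambda_{\langle\gamma\rangle}(X)=\bigcup_{\tau\text{ admissible}}\mathbf\Sigma^0_\gamma(X,\tau).$$
Replace each type $\gamma$ of the pattern by $\langle\gamma\rangle$. Let $\mathcal I_v^\tau$ be the class obtained from 1.1(b) by using the classes $\mathbf\Sigma^0_\gamma(X,\tau)$. Then $\mathcal I_v^\tau\subseteq\mathcal I_v$. The unions $\bigcup_\tau\mathcal I_v^\tau$ have the closure property defining the $\mathcal I_v$, because countably many admissible topologies have a common admissible refinement. So $\mathcal I_v=\bigcup_\tau\mathcal I_v^\tau$.

By Lemma 2.2, the family $(B_{c(v)})_v$ is therefore small exactly when, for some admissible $\tau$, a set in $\Gamma(X,\tau)$ separates $B_0$ from $B_1$. Theorem 1.2 gives the dichotomy, with
$$\mathbb B_e:=\bigcup_{c(v)=e}\mathbb A_v\qquad(e=0,1).$$

An infinite path of rules eventually stays in one type $[S,\omega_1]$, and the rules of this type have support $S$. So Proposition 1.8 applies to every $J$ as in the statement, and in particular to $J=d$. It shows that $\mathbb B_0$ and $\mathbb B_1$ are disjoint and Borel, and it gives the last assertion. $\square$

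Taking $d=2$ and $\mathcal S=\{\{0\},\{1\}\}$, we obtain the result announced in the introduction.

**Corollary 2.4.** *Let $\Gamma$ be a non self-dual Wadge class and $1\le\xi,\eta\le\omega_1$. Then $\mathrm{pot}_{\xi,\eta}(\Gamma)$ has a test $(\mathbb B_0,\mathbb B_1)$. If $\xi$ is countable, then $\mathbb B_0\cup\mathbb B_1$ is the graph of a partial function. If $\eta$ is also countable, this function is injective.*

Without bounds, Borel sets with countable sections are $\mathrm{pot}(\mathbf\Sigma^0_2)$, which is why only the first levels occur in [L2]. With countable bounds, such sets provide the minimum counterexamples at every level.

For rectangles, no assumption on the dimension of the spaces is needed.

**Theorem 2.5.** *Let $1\le\xi,\eta\le\omega_1$. In products of two arbitrary Polish spaces, each of the following classes has a test:*
$$(\mathbf\Sigma^0_\xi\times\mathbf\Sigma^0_\eta)_\sigma,\qquad\mathbf\Pi^0_\xi\times\mathbf\Pi^0_\eta,\qquad\mathbf\Sigma^0_\xi\times\mathbf\Pi^0_\eta.$$

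**Proof.** Use the grammar above, with $\mathcal S=\{\{0\},\{1\}\}$ and bounds $\xi,\eta$. Put $t_0=[\{0\},\xi]$ and $t_1=[\{1\},\eta]$. In each case we give a pattern, with initial vertex $0$, for which smallness means separability. Theorem 1.2 and Proposition 1.8 then apply as before.

The first class is $\Lambda_{\langle1\rangle}$, so the basic pattern works.

For the second, take the arrows $(0,t_0,1)$ and $(0,t_1,1)$, with $\vec A=(B_1,B_0)$. Smallness means that $B_1$ is contained in a set $(C\times X_1)\cup(X_0\times D)$ missing $B_0$, with $C\in\mathbf\Sigma^0_\xi$ and $D\in\mathbf\Sigma^0_\eta$. The complements of such sets are exactly the $\mathbf\Pi^0_\xi\times\mathbf\Pi^0_\eta$ rectangles separating $B_0$ from $B_1$.

For the third, take the arrows $(0,t_0,1)$ and $(1,t_1,2)$, with $\vec A=(B_0,B_1,B_0)$. Smallness means that there are $C_n\in\mathbf\Sigma^0_\xi$ and $D_n\in\mathbf\Sigma^0_\eta$ with
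$$B_0\subseteq\bigcup_nC_n\times X_1,\qquad B_1\cap(C_n\times X_1)\subseteq X_0\times D_n,\qquad B_0\cap(X_0\times D_n)=\emptyset.$$
In that case $(\bigcup_nC_n)\times(X_1\setminus\bigcup_nD_n)$ separates $B_0$ from $B_1$. Conversely, a separating rectangle provides such sets, with a single index $n$. $\square$

**Corollary 2.6.** *Let $\mathcal K$ be one of the classes of Theorems 2.3 and 2.5. For $n\in\omega$, let $B_0^n,B_1^n\subseteq\prod_iX_i^n$ be disjoint analytic sets such that no set in $\mathcal K$ separates $B_0^n$ from $B_1^n$. Then no set in $\mathcal K$ separates $\prod_nB_0^n$ from $\prod_nB_1^n$ in $\prod_i(\prod_nX_i^n)$.*

**Proof.** Map the test into the $n$-th pair by $(f_i^n)_i$, and use the maps $x\mapsto(f_i^n(x))_n$. $\square$

The countable unions in our definitions cannot be replaced by unions of a fixed finite size. A Borel graph has a Borel $3$-colouring exactly when a union of three Borel rectangles separates the diagonal from it. A test for this class would make the failure of $3$-colourability a $\mathbf\Sigma^1_2$ property of the codes. This is impossible, since Todorčević and Vidnyánszky [TV] proved that Borel $3$-colourability is $\mathbf\Sigma^1_2$-complete.
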